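\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts}
\usepackage{enumitem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\rb}{rb}
\DeclareMathOperator{\lcp}{lcp}

\title{Weighted ancestors in suffix trees\\ in optimal space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A weighted ancestor query in the suffix tree of a text $w$ of length $n$
locates a substring $w[i..j)$, given $i$ and $j$. Gawrychowski, Lewenstein and
Nicholson answered such queries in constant time using $\Oh(n)$ additional
words, and Belazzougui, Kosolobov, Puglisi and Raman achieved the same bounds
with a linear time construction. We reduce the additional space to $\Oh(n)$
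\emph{bits}. The new structure is built in $\Oh(n)$ time and answers a query in
constant time, with two accesses to the inverse suffix array. For a packed text
over an alphabet of size $\sigma$, we also give a stand-alone structure of
$\Oh(n\log\sigma)$ bits with constant query time, built in
$\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time and $\Oh(n\log\sigma)$ bits of
working space. Both space bounds are optimal, and the latter construction time
is the best known even for the special case of inverse suffix array queries.
\end{abstract}

\section{Introduction}

The \emph{weighted ancestor problem} of Farach and Muthukrishnan~\cite{FM}
carries predecessor search over to trees. The nodes have integer weights that
grow away from the root, and a query asks for the highest ancestor of a given
node whose weight reaches a given threshold. For polynomially bounded weights,
linear space allows $\Oh(\log\log n)$ query time~\cite{FM,ALLS}, and the
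predecessor lower bound~\cite{PT06} rules out anything faster in near-linear
space.

The problem was introduced for suffix trees, where the weight of a node is the
length of its string and a query locates a substring $w[i..j)$ of the text.
Gawrychowski, Lewenstein and Nicholson~\cite{GLN} named this case
\emph{substring retrieval}. They proved that it escapes the lower bound:
$\Oh(n)$ extra words give constant query time. Belazzougui et al.~\cite{BKPR}
later found a different structure with the same bounds that can be built in
$\Oh(n)$ time.

Both structures take $\Theta(n\log n)$ bits, whereas a text over an alphabet of
size $\sigma$ fits in $\Oh(n\log\sigma)$ bits, and so does its suffix
tree~\cite{Sad}. In that space, the compressed suffix tree of Kempa and
Kociumaka~\cite{KK23} finds weighted ancestors in $\Oh(\log^\varepsilon n)$
time. Access to the suffix array is provably slow there: for binary texts it
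needs $\Omega(\log\log n/\log\log\log n)$ time~\cite{KK26b}. The inverse suffix
array $\ISA$ behaves differently. Following a doubly logarithmic solution by
Thankachan~\cite{Tha}, Kempa and Kociumaka~\cite{KK26a} recently achieved
constant time for it. An $\ISA$ query is the case $j=n$ of substring retrieval.
For general $j$, we know of no earlier constant time solution in $o(n\log n)$
bits.

\medskip\noindent{\bf Contribution}
We work in the word-RAM with $\Theta(\log n)$-bit words, and all algorithms are
deterministic. A query $(i,j)$ returns the interval of the ranks of the suffixes
that begin with $w[i..j)$, which identifies the node of the suffix tree. We show
that this is no harder than the case $j=n$.

\begin{theorem}\label{thm:extra}
For a text of length $n$ over an integer alphabet of size $n^{\Oh(1)}$, one can
build in $\Oh(n)$ time a structure of $\Oh(n)$ bits that answers substring
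retrieval queries in $\Oh(1)$ time plus at most two accesses to $\ISA$. The
queries read neither the text nor the suffix array.
\end{theorem}

\begin{theorem}\label{thm:compact}
Let $2\le\sigma\le n$. Given a packed text $w\in[0,\sigma)^n$, one can build a
structure of $\Oh(n\log\sigma)$ bits that answers substring retrieval queries in
$\Oh(1)$ time. The construction takes
$\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time and $\Oh(n\log\sigma)$ bits of
working space.
\end{theorem}

Theorem~\ref{thm:extra} improves the extra space of~\cite{GLN,BKPR} by a factor
of $\log n$ for every alphabet. Theorem~\ref{thm:compact} uses the structure
of~\cite{KK26a} as a black box and extends all of its bounds from suffixes to
arbitrary substrings. Appendix~\ref{sec:lb} shows that both space bounds are
optimal, and that for constant alphabets the construction time of
Theorem~\ref{thm:compact} is conditionally optimal. We list a few consequences.

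\begin{description}[leftmargin=0pt]
\item[Counting Occurrences] The length of the interval is the number of
occurrences of $w[i..j)$ in $w$. For a constant alphabet we obtain it in $\Oh(1)$
time from $\Oh(n)$ bits, after $\Oh(n/\sqrt{\log n})$ preprocessing time.

\item[Substring Hashing] The left end of the interval and the length $j-i$ form
a perfect hash of $2\log n+\Oh(1)$ bits, the application that
motivated~\cite{FM}. It is now available within the bounds of
Theorem~\ref{thm:compact}.

\item[Compressed Suffix Trees] Every representation of $\ISA$ extends to
substring retrieval with $\Oh(n)$ more bits and the same asymptotic query time.
This includes the near-succinct ones in~\cite{Tha}. If a query supplies a node
instead of a text position, then one access to the suffix array provides the
position. We do not know whether this access can be avoided.
\end{description}

\section{Preliminaries}

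The text $w[0..n)$ ends with the letter $0$, which occurs nowhere else. We assume
that $n$ exceeds a suitable constant. Logarithms are binary, and $X[d..]$ denotes
$X$ without its first $d$ letters. \emph{Suffix $i$} is $w[i..n)$. Its
lexicographic \emph{rank} is $\ISA[i]$, and $\SA$ is the inverse permutation. The
length of the longest common prefix of suffixes $i$ and $i'$ is $\lcp(i,i')$.

For a nonempty string $X$, let $I(X)=[\lb(X),\rb(X))$ be the ranks of the
suffixes that begin with $X$, and let $\occ(X)=|I(X)|$. A query $(i,j)$, with
$0\le i<j\le n$, asks for $I(w[i..j))$. The node sought in~\cite{GLN} is the
lowest common ancestor of the first and the last leaf of this interval. Its
preorder number is obtained in constant time from the shape of the suffix tree,
stored in $\Oh(n)$ bits that are computable in $\Oh(n)$ time~\cite{NS}.

Let $i\le q<j$, and put $P=w[i..q)$ and $Y=w[q..j)$. Count the suffixes that are
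preceded in $w$ by $P$: say $c_1$ of them have ranks in $[\lb(Y),\ISA[q])$, and
$c_2$ have ranks in $[\ISA[q],\rb(Y))$. Prepending $P$ preserves their order, so
\begin{equation}\label{eq:shift}
I(w[i..j))=[\ISA[i]-c_1,\ \ISA[i]+c_2).
\end{equation}

A nonempty string $X$ has \emph{level} $k$ if $2^k\le\occ(X)<2^{k+1}$. We often
use the \emph{sandwich property}: if $X$ is a substring of $Y$, $Y$ is a
substring of $Z$, and both $X$ and $Z$ have level $k$, then so does $Y$. The
\emph{head} of $X$ is its shortest prefix of the same level. No head of level $k$
is a proper prefix of another. Hence their intervals are disjoint, and there are
at most $n/2^k$ of them. Define
\[
e_k(i)=\min\{j>i:\occ(w[i..j))<2^{k+1}\},\qquad \nu_k=2^{\floor{k/4}}.
\]
For $i<n$ we have $e_k(i)\le n$, and for $i\ge n$ we put $e_k(i)=n+1$. The
function $e_k$ is nondecreasing, because deleting a first letter cannot decrease
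$\occ$. If suffix $i$ begins with a head $H$ of level $k$, then $e_k(i)=i+|H|$.

We measure preprocessing in \emph{steps}. A step is a word-RAM instruction or one
evaluation of $\SA$, $\ISA$, $\lcp$ or $I(w[i..j))$. After $\Oh(n)$ time
preprocessing, every step takes constant time; for the last operation this is the
result of~\cite{BKPR}.

We need three further known facts. First, a packed bit vector of length $N$ can
be preprocessed in $\Oh(1+N/\log n)$ time and words for constant time rank and
select~\cite{BGKS,MNV}. Second, a set of $\log^{\Oh(1)}n$ integers can be stored
in linear time and space so that rank and predecessor queries take constant
time~\cite{PT14}; we call this a \emph{fusion tree}. Third, the value
$\lcp(\SA[r-1],\SA[r])$ is \emph{irreducible} if the two suffixes are preceded,
cyclically, by different letters, and the irreducible values sum to at most
$2n\log n$~\cite{KMP}. All lookup tables that we use have size and construction
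time $\Oh(n^{2/3})$.

\section{Intuition and overview}

With $\Oh(1)$ bits per node we can store neither string depths nor pointers, and
we cannot recover them from the suffix array, which is too slow. However, a query
knows both a position $i$ and a rank $\ISA[i]$, so it can consult data kept in
text order as well as data kept in lexicographic order. For example, the function
$e_k$ rounded to multiples of $\nu_k$ changes rarely, so it is cheap in text
order. The missing low bits can be attached to the heads, of which there are only
$n/2^k$. Together they give the exact length of a head.

We treat each level separately, in space that decreases geometrically with $k$.
As in~\cite{GLN}, the strings of one level form paths, which suffix links arrange
into chains and cycles. Our use of this arrangement is different. We look at the
\emph{slack} of a query, the number of letters that can be deleted from its front
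without changing its level. Few strings have small slack, so their answers can be
tabulated. A string of large slack can follow its chain to a sampled path, which
we reach by the second access to $\ISA$. We answer the query there and come back
by~\eqref{eq:shift}. Sampling fails only on short cycles. There the strings are
periodic, and the answers are piecewise linear with few pieces.

Section~\ref{sec:tools} prepares the tools. Section~\ref{sec:reduction} shows how
to find the level of a query when it is needed, and Section~\ref{sec:level}
solves one level. This proves Theorem~\ref{thm:extra}. The part of the structure
used by queries longer than a polylogarithmic threshold is so small that it can
be built from a compressed suffix array in sublinear time.
Section~\ref{sec:packed} handles the remaining queries by bit-parallel methods
and proves Theorem~\ref{thm:compact}.

\section{Searching in sparse sets}\label{sec:tools}

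In this section $1\le\mu\le n$ is an integer. The first lemma is a variant of the
packed decomposition of~\cite{GLN}.

\begin{lemma}\label{lem:sparse}
A set $A$ of $\Oh(n/\mu)$ nonnegative integers bounded by $\Oh(n\mu)$ can be
stored in $\Oh(n/\sqrt\mu)$ bits and time so that rank and select, and hence
predecessor and successor, take $\Oh(1)$ time.
\end{lemma}

\begin{proof}
Radix sort $A$ in $\Oh(|A|+\sqrt n)$ time. Let $g=\lceil\sqrt\mu\rceil$ and
$A_u=\{\floor{x/g^u}:x\in A\}$. Store the characteristic vector of $A_3$, which
has $\Oh(n/\sqrt\mu)$ bits. For $u=0,1,2$ store a vector $V_u$ that contains, for
each $y\in A_{u+1}$ in increasing order, $g$ bits telling which of
$gy,\ldots,gy+g-1$ belong to $A_u$. It has at most $g|A|$ bits, and its ones
correspond in order to the elements of $A_u$.

Suppose that $c$ elements of $A_{u+1}$ are smaller than $y=\floor{x/g^{u+1}}$.
Put $d=\floor{x/g^u}\bmod g$ if $y\in A_{u+1}$, and $d=0$ otherwise. The number
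of elements of $A_u$ smaller than $\floor{x/g^u}$ is the number of ones among the
first $gc+d$ bits of $V_u$. Moreover, $\floor{x/g^u}\in A_u$ iff $y\in A_{u+1}$
and the next bit is set. This gives rank. Select follows the same correspondence
from $V_0$ upwards.\qed
\end{proof}

In particular, if $f:[0,n]\to[0,n+1]$ is nondecreasing, then $\floor{f/\mu}$ can
be evaluated in constant time from $\Oh(n/\sqrt\mu)$ bits. We store the set of
points where it changes and the set of values that it takes.

A \emph{row} is a nonempty sequence of pairs of integers. A \emph{piece} is a
contiguous part of a row on which both coordinates are arithmetic progressions.

\begin{lemma}\label{lem:rows}
Suppose that rows of $\beta$-bit integers, $\beta=\Oh(\log n)$, have total length
$\Oh(n\mu)$ and are given as $\Oh(n/\mu)$ pieces. In $\Oh(n/\sqrt\mu)$ time we
can store them in $\Oh(\beta n/\sqrt\mu)$ bits so that any entry of any row can
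be read in $\Oh(1)$ time.
\end{lemma}

\begin{proof}
Concatenate the rows. Store the starts of the rows and the starts of the pieces
using Lemma~\ref{lem:sparse}. For each piece store its first pair and its common
difference.\qed
\end{proof}

\begin{lemma}\label{lem:count}
A sequence of $m\ge2$ integers from $[0,\mu)$ can be preprocessed in
$\Oh(m\sqrt\mu)$ time and $\Oh(m\sqrt\mu\log m)$ bits so that, given $r$ and
$d<\mu$, we can count in $\Oh(1)$ time the entries that are at least $d$ among
the first $r$.
\end{lemma}

\begin{proof}
Write the entries with two digits in base $g=\lceil\sqrt\mu\rceil$. Let $C[x,r]$
count the entries with high digit at least $x$ among the first $r$. Sort the
sequence stably by decreasing high digit, and let $C'[y,r]$ count the entries
with low digit at least $y$ among the first $r$ in this order. For $d=gx+y$, put
$u=C[x+1,m]$ and $v=C[x,r]-C[x+1,r]$. The answer is
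$C[x+1,r]+C'[y,u+v]-C'[y,u]$.\qed
\end{proof}

\section{Reduction to fixed-level retrieval}\label{sec:reduction}

In \emph{fixed-level retrieval} we are promised that $w[i..j)$ has a given level
$k$. We prove the following in Section~\ref{sec:level}.

\begin{lemma}\label{lem:level}
For every $k\le\log n$ there is a structure of $\Oh(n(k+1)2^{-k/8})$ bits, built
in as many steps, that answers queries of level $k$ in $\Oh(1)$ time, given
$\ISA[i]$ and one more access to $\ISA$. The construction also lists the heads of
level $k$ with their lengths and intervals, and stores $\floor{e_k/\nu_k}$
together with the points where it changes.
\end{lemma}

Fix the parameters
\[
k_0=\lceil40\log\log n\rceil,\qquad \theta=2^{k_0},\qquad
L=\theta^2\lceil\log n\rceil^6,\qquad \Lambda=2L.
\]
The last three are polylogarithmic in $n$. A query $X=w[i..j)$ is \emph{frequent}
if $\occ(X)\ge\theta$. It is \emph{long} if $j-i>\Lambda$, and \emph{short}
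otherwise.

\begin{lemma}\label{lem:frequent}
A structure of $\Oh(n/\log^4n)$ bits, built in as many steps, answers frequent
queries in $\Oh(1)$ time, given $\ISA[i]$ and one more access to $\ISA$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:level} to all $k\ge k_0$, at a total cost of
$\Oh(nk_0\theta^{-1/8})=\Oh(n/\log^4n)$. The intervals of the heads of these
levels cut the ranks into $\Oh(n/\theta)$ segments, whose starts we store using
Lemma~\ref{lem:sparse}. A segment is covered by at most one head of each level.
Store the lengths of these heads, with their levels, in a fusion tree. This costs
$\Oh(n\log^2n/\theta)$ bits and steps.

For a frequent $X$, take the segment containing $\ISA[i]$ and its longest head of
length at most $|X|$. This head is a prefix of $X$ and is at least as long as the
head of $X$. By the sandwich property it has the level of $X$, so we know which
structure to query.\qed
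\end{proof}

The next lemma combines irreducible values, first applied to this problem
in~\cite{BKPR}, with the monotonicity behind Sadakane's encoding of the longest
common prefix array~\cite{Sad}.

\begin{lemma}\label{lem:long}
A structure of $\Oh(n/\log^4n)$ bits, built in as many steps, answers long
queries in $\Oh(1)$ time with at most two accesses to $\ISA$.
\end{lemma}

\begin{proof}
For $1\le c\le\theta$ let $f_c(i)=i+\lcp(i,\SA[\ISA[i]-c])$, or $f_c(i)=i$ if
$\ISA[i]<c$. For $j>i$, we have $f_c(i)\ge j$ iff at least $c$ suffixes smaller
than suffix $i$ begin with $w[i..j)$. Deleting the first letters of these
suffixes shows that $f_c$ is nondecreasing. Hence so is
\[
F_c(i)=\max\bigl(f_c(i),\ L\floor{i/L}+2L\bigr).
\]
For a long query, $F_c(i)\ge j$ iff $f_c(i)\ge j$. The number of $c$ with
$F_c(i)\ge j$ is therefore $\min(\theta,\ISA[i]-\lb(X))$.

Suppose that $F_c(i)>F_c(i-1)$ and $L$ does not divide $i$. Then $f_c(i)>i+L$ and
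$f_c(i)>f_c(i-1)$. With $r=\ISA[i]$, the suffixes of ranks $r-c,\ldots,r$ share
more than $L$ letters. They are not all preceded by the same letter, as that
would give $f_c(i-1)\ge f_c(i)$. So some rank in $(r-\theta,r]$ carries an
irreducible value greater than $L$. There are at most $2n\log n/L$ such values.
It follows that the positions split into $\Oh(\theta n\log n/L)$ segments on
which all the $F_c$ are constant.

Store the starts of the segments using Lemma~\ref{lem:sparse} with $\mu=\theta$.
For each segment store the $\theta$ values, with multiplicities, in a fusion
tree. The end of a segment is found by binary search on the nondecreasing
function $\sum_cF_c$, in $\Oh(\theta\log n)$ steps. The total is
$\Oh(\theta^2n\log^2n/L)=\Oh(n/\log^4n)$ bits and steps.

The same construction for the larger suffixes gives
$\min(\theta,\rb(X)-1-\ISA[i])$. If both numbers are below $\theta$, we know
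$I(X)$. Otherwise the query is frequent, and we use
Lemma~\ref{lem:frequent}.\qed
\end{proof}

\begin{lemma}\label{lem:find}
Given the structures of Lemma~\ref{lem:level}, we can build in $\Oh(n)$ steps a
structure of $\Oh(n)$ bits with the following property. Given a short query and
$\ISA[i]$, in $\Oh(1)$ time it returns the level of the query or reports that the
query is frequent.
\end{lemma}

\begin{proof}
For $k<k_0$ let
\[
h_k(i)=\min(e_k(i)-i,\ \Lambda+1),\qquad
\varphi_k(i)=\floor{(i+h_k(i))/\nu_k}.
\]
The function $\varphi_k$ is nondecreasing and at most $n/\nu_k$. Call $k<k_0$
\emph{eligible} if $\ISA[i]$ lies in the interval of a head of level $k$ and
$h_k(i)\le j-i$. This says exactly that $w[i..j)$ has a prefix of level $k$.
Thus the answer is the smallest eligible $k$, and the query is frequent if there
is none. We test all $k$ at once.

Divide the positions, and also the ranks, into blocks of
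$B=\floor{\sqrt{\log n}}$. The record of a block of positions starting at $i_0$
begins with the numbers $\varphi_k(i_0)-\floor{i_0/\nu_k}$ for all $k<k_0$. For
each later position it holds a terminated list of the pairs $(k,\Delta)$ such
that $\varphi_k$ grows there by $\Delta>0$. We use Elias codes, so a pair takes
$\Oh((k+1)\Delta)$ bits.

The record of a block of ranks begins with the heads of levels below $k_0$ whose
intervals contain its first rank. For each later rank it holds a terminated list
of such heads whose intervals start or end there. A head $H$ of level $k$ is
represented by $k$ and $\min(|H|,\Lambda+1)\bmod\nu_k$, in $\Oh(k+1)$ bits.

Every stored number has $\Oh(\log\log n)$ bits. Hence a record has
$\Oh(B(\log\log n)^2)=o(\log n)$ bits, and all the records together have
\[
\Oh\Bigl(n+\frac nB(\log\log n)^2+\sum_k(k+1)\bigl(n/\nu_k+n/2^k\bigr)\Bigr)
=\Oh(n)
\]
bits. We concatenate them and mark their starts in a bit vector. They can be
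written in $\Oh(n)$ steps, since $\varphi_k(i)$ is the minimum of
$\floor{e_k(i)/\nu_k}$ and $\floor{(i+\Lambda+1)/\nu_k}$, each of which changes
at $\Oh(n/\nu_k)$ known points.

The first record, together with $i-i_0$ and $i_0\bmod\theta$, determines
$\nu_k\varphi_k(i)-i$ for every $k<k_0$. This confines $h_k(i)$ to $\nu_k$
consecutive integers. The second record, together with $\ISA[i]\bmod B$, tells
whether $\ISA[i]$ lies in the interval of a head of level $k$, and if so gives
$h_k(i)\bmod\nu_k$. The smallest eligible $k$ is thus a function of these data
and $j-i$. They have $o(\log n)$ bits in total, so one table lookup
suffices.\qed
\end{proof}

Theorem~\ref{thm:extra} follows. We build the structures of
Lemma~\ref{lem:level} for all $k$, which costs $\Oh(n)$ bits and steps, and those
of Lemmas~\ref{lem:frequent}--\ref{lem:find}. A long query goes to
Lemma~\ref{lem:long}. A short one goes to Lemma~\ref{lem:find}, and then to
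Lemma~\ref{lem:level} or Lemma~\ref{lem:frequent}.

\section{Solving fixed-level retrieval}\label{sec:level}

We now prove Lemma~\ref{lem:level}. Fix $k$ and write $K=2^k$, $\nu=\nu_k$ and
$e=e_k$. Note that $\nu^4\le K$. All heads in this section have level $k$. Our
budget is $\Oh(n(k+1)/\sqrt\nu)$ bits and steps.

\subsection{Paths, chains and cycles}

The \emph{path} of a head $H$ is the set of strings of level $k$ with head $H$.
The \emph{slack} of a string $X$ of level $k$ is the largest $d<|X|$ such that
$X[d..]$ has level $k$. By the sandwich property, all longer suffixes of $X$ have
level $k$ too.

\begin{lemma}\label{lem:paths}
\begin{enumerate}[label=(\alph*)]
\item The path of $H$ consists of the prefixes of length at least $|H|$ of one
string $\overline H$. The suffix of rank $\lb(H)+K-1$ begins with $\overline H$.
\item The slack does not decrease as a string is extended along its path.
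\item For each $d$, at most $n/K$ strings of level $k$ have slack $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two strings of the path, neither a prefix of the other, would give $H$ at
least $2K$ occurrences. The interval $I(\overline H)$ has at least $K$ elements
and lies in $I(H)$, which has fewer than $2K$. So it contains the $K$-th element
of $I(H)$.

(b) If $X[d..]$ and $Xc$ have level $k$, then so does $X[d..]c$, by the sandwich
property.

(c) Call the shortest suffix of $X$ of level $k$ its \emph{tail}. No tail is a
proper suffix of another, so their occurrences end at different positions and
there are at most $n/K$ tails. Two distinct strings with the same tail and slack
have equal length, and would give the tail at least $2K$ occurrences.\qed
\end{proof}

Draw an edge $H\to H'$ if, for some $X$ on the path of $H$, the string $X[1..]$
is on the path of $H'$. Loops are allowed. The next lemma is the counterpart of
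the decomposition in~\cite{GLN}, where overlapping occurrences are first excluded
from the paths. Here we keep them.

\begin{lemma}\label{lem:degree}
Every head has at most one outgoing and at most one incoming edge. If $H\to H'$,
then $\overline H[1..]$ is on the path of $H'$.
\end{lemma}

\begin{proof}
Let $X$ witness $H\to H'$. By Lemma~\ref{lem:paths}(b), $\overline H[1..]$ has
level $k$. It has the prefix $X[1..]$, so its head is $H'$. This also shows that
$H$ determines $H'$. Next, let $cY$ witness an edge into $H'$. By the sandwich
property $cH'$ has level $k$, so it has the same head as $cY$. Since
$\occ(H')<2K$, only one letter $c$ satisfies $\occ(cH')\ge K$. Thus $H'$
determines the source of the edge.\qed
\end{proof}

The components of the graph are therefore chains and cycles.

\begin{lemma}\label{lem:cycle}
Let $H$ lie on a cycle of length $z$. Let $X_0,X_1,\ldots$ be, in order of
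length, the strings of its path whose lengths have a given residue modulo $z$.
\begin{enumerate}[label=(\alph*)]
\item There are at most $K$ of these strings.
\item Every string on the path has slack less than $Kz$.
\item The sequence of pairs $(\lb(X_u),\rb(X_u))$ splits into $\Oh(\sqrt K)$
pieces, and the differences between consecutive terms are monotone in each
coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:degree} around the cycle shows that $\overline H[z..]$,
if nonempty, is a prefix of $\overline H$. So $X_{u+1}=QX_u$, where $Q$ consists
of the first $z$ letters of $\overline H$.

(a) Every occurrence of $X_{u+1}$ is an occurrence of $X_u$, and the last one
yields a further occurrence of $X_u$, $z$ positions later. So $\occ(X_u)$
strictly decreases within $[K,2K)$.

(b) If $X$ has slack $\lambda$, then the strings $X[uz..]$ with $uz\le\lambda$
have level $k$ and are prefixes of $X$. They lie on the same path, so
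$\floor{\lambda/z}+1\le K$ by (a).

(c) The number $\alpha_u=\lb(X_{u+1})-\lb(X_u)$ counts the suffixes that begin
with $X_u$ and are smaller than $X_{u+1}$. Deleting $Q$ maps the suffixes counted
by $\alpha_{u+1}$ injectively to those counted by $\alpha_u$. Hence the
$\alpha_u$ are nonincreasing. They are nonnegative integers with sum less than
$K$, so they take $\Oh(\sqrt K)$ distinct values. The same argument applies to
$\rb(X_u)-\rb(X_{u+1})$.\qed
\end{proof}

\subsection{Handling small slack and short cycles}

Let $b(j)$ be the largest $i$ with $e(i)\le j$, or $0$ if there is none. This
function is nondecreasing, and a string $w[i..j)$ of level $k$ has slack
$b(j)-i$. We store $\floor{e/\nu}$, $\floor{b/\nu}$ and the set of the values
$\lb(H)$, using Lemma~\ref{lem:sparse} with $\mu=\nu$. For every head, in
lexicographic order, we store $|H|\bmod\nu$. If $H$ lies on a cycle of length
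$z<\nu$, we call it \emph{periodic} and also store $z$.

Suppose that $X=w[i..j)$ has level $k$ and we know $\ISA[i]$. A predecessor query
gives the index of its head $H$ and the value $\lb(H)$. Since $e(i)=i+|H|$, the
rounded value of $e(i)$ and the stored residue give $|H|$. So in constant time we
obtain the \emph{offset} $|X|-|H|$ of $X$. It remains to find its \emph{relative
interval} $(\lb(X)-\lb(H),\rb(X)-\lb(H))$, a pair of $(k+1)$-bit integers.

To construct these data, observe that the condition $e(i)\le j$ is tested in one
step and is monotone in both arguments. For the consecutive multiples of $\nu$ in
one argument, find the threshold in the other by advancing in strides of $\nu$
and then using binary search inside the last stride. This yields $\floor{e/\nu}$
and $\floor{b/\nu}$ in $\Oh((k+1)n/\nu)$ steps. Do the same for $e'(i)$, the
least $j>i$ with $\occ(w[i..j))<K$, or $n+1$ if there is none. Afterwards an
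exact value of $e$ or $e'$ costs $\Oh(k+1)$ steps.

The interval of every head contains a multiple $r$ of $K$. So we find all heads
by checking, for each such $r$ and $i=\SA[r]$, whether $w[i..e(i))$ has level
$k$. For a head $H$ put $p=\SA[\lb(H)+K-1]$. By Lemma~\ref{lem:paths}(a), its
path consists of the strings $w[p..j)$ with $e(p)\le j<e'(p)$, and such a string
has slack less than $d$ iff $j<e(p+d)$. An edge leaves $H$ iff $\overline H$ has
positive slack, and it leads to the head whose interval contains $\ISA[p+1]$.
Thus $\Oh((k+1)n/K)$ steps give the whole graph. During the construction we keep
its components as arrays, sorted by size.

\begin{lemma}\label{lem:direct}
Within the budget, we can answer in $\Oh(1)$ time, given $\ISA[i]$, every query
of level $k$ that has slack less than $2\nu$ or a periodic head.
\end{lemma}

\begin{proof}
Give each head a row containing the relative intervals of the head itself and of
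the other strings of its path with slack less than $2\nu$. By
Lemma~\ref{lem:paths}(b), the row is indexed by offset. By
Lemma~\ref{lem:paths}(c), there are at most $(2\nu+1)n/K=\Oh(n/\nu)$ entries in
total. We make each entry a piece and apply Lemma~\ref{lem:rows} with $\mu=\nu$.

In a second collection give each head $\nu$ rows. For a periodic head with cycle
length $z$, row $\rho<z$ lists the relative intervals at offsets
$\rho,\rho+z,\ldots$. An unused row has one dummy entry. By
Lemma~\ref{lem:cycle}, the total length is at most $n\nu$ and the number of
pieces is $\Oh(n\nu/\sqrt K)=\Oh(n/\nu)$. As the differences are monotone, binary
search finds each piece in $\Oh(k+1)$ steps. Apply Lemma~\ref{lem:rows}
again.\qed
\end{proof}

\subsection{Handling the remaining strings}

Let $\mu$ be a power of two with $\nu\le\mu\le n$. In every component with at
least $\mu$ heads, number the heads $1,2,\ldots$ along the edges. Those whose
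numbers are congruent to $1$ modulo $\mu$ are the \emph{anchors} for $\mu$. There
are at most $2n/(K\mu)$ anchors, and any $\mu$ consecutive heads of such a
component include one.

\begin{lemma}\label{lem:anchor}
A structure of $\Oh(n(k+1)/\sqrt\mu)$ bits, built in as many steps, answers every
query of level $k$ whose slack lies in $[\mu,3\mu K)$ and whose head is not on a
cycle shorter than $\mu$. It takes $\Oh(1)$ time, given $\ISA[i]$ and one more
access to $\ISA$.
\end{lemma}

\begin{proof}
We store the following.
\begin{enumerate}
\item The set of the values $\lb(H)$ for the anchors $H$, and the set $M$ of the
text positions where anchors occur. Both have $\Oh(n/\mu)$ elements, so
Lemma~\ref{lem:sparse} applies.

\item For each anchor, a row with the relative intervals of the anchor and of the
other strings of its path with slack less than $3\mu K$. By
Lemma~\ref{lem:paths}(c), the total length is $\Oh(n\mu)$. The interval shrinks
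fewer than $K$ times along a path, so there are $\Oh(n/\mu)$ constant pieces, and
Lemma~\ref{lem:rows} applies.

\item For each anchor $H$, the structure of Lemma~\ref{lem:count} on the numbers
$a(r)$ for $r\in I(H)$, padded to length $2K$. Here $a(r)$ is the largest
$d\le\min(\mu-1,\SA[r])$ such that $w[\SA[r]-d..\SA[r]+|H|)$ has at least $K$
occurrences. All these structures have the same size, so the index of an anchor
locates its structure. Together they take $\Oh(n(k+1)/\sqrt\mu)$ bits.
\end{enumerate}

The anchors are listed in time proportional to their number and then radix
sorted. For an anchor $H$ and $p=\SA[\lb(H)+K-1]$, the interval can change along
the path only right after one of the lengths $\lcp(p,\SA[r])$, $r\in I(H)$. These
lengths are monotone on either side of $\ISA[p]$, so merging them gives the
pieces of the row in $\Oh(K)$ steps. Each $a(r)$ is found by binary search in
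$\Oh(1+\log\mu)$ steps. The construction is thus within the stated bound.

Consider a query $X=w[i..j)$ as in the statement. The heads of
$X,X[1..],\ldots,X[\mu-1..]$ form a walk in the graph. Its component is a chain
or a cycle of length at least $\mu$, so these heads are distinct and one of them
is an anchor. Hence the successor $q$ of $i$ in $M$ satisfies $q<i+\mu$. The
string $Y=w[q..j)$ has level $k$ and slack less than $3\mu K$. Its head $H$ is an
anchor, since suffix $q$ begins with an anchor and begins with only one head. We
access $\ISA[q]$, compute the offset of $Y$, and read $I(Y)$ from the row of $H$.

Let $P=w[i..q)$. Then $\occ(PH)\ge\occ(X)\ge K$. No other string $P'$ of length
$|P|$ has $\occ(P'H)\ge K$, because $\occ(H)<2K$. So the suffix of rank
$r\in I(H)$ is preceded by $P$ iff $a(r)\ge|P|$. The third component therefore
gives $c_1$ and $c_2$ in~\eqref{eq:shift}.\qed
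\end{proof}

We build this structure for all $\mu$. The costs form a geometric series with sum
$\Oh(n(k+1)/\sqrt\nu)$. To finish the proof of Lemma~\ref{lem:level}, consider a
query of slack $\lambda$ and compute
\[
\tilde\lambda=\nu\floor{b(j)/\nu}-i,\qquad\text{so that}\qquad
\tilde\lambda\le\lambda<\tilde\lambda+\nu.
\]
If the head is periodic or $\tilde\lambda<\nu$, use Lemma~\ref{lem:direct}.
Otherwise let $\mu$ be the largest power of two not exceeding
$\max(\nu,\tilde\lambda/K)$. Then $\nu\le\mu\le\lambda<2\mu K+\nu\le3\mu K$. If
the head lies on a cycle of length $z$, then $z\ge\nu$ because the head is not
periodic, and $z>\lambda/K$ by Lemma~\ref{lem:cycle}(b). So $z\ge\mu$, and
Lemma~\ref{lem:anchor} answers the query.

\section{Decreasing the construction time}\label{sec:packed}

In this section we prove Theorem~\ref{thm:compact}. Round $\sigma$ up to a power
of two. If $\sigma>n^{1/20}$, the claimed bounds allow $\Oh(n)$ words and time,
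so Theorem~\ref{thm:extra} with an explicit array $\ISA$ suffices. Otherwise put
\[
\tau=\Bigl\lfloor\frac{\log_\sigma n}{20}\Bigr\rfloor,\qquad
s=\max\Bigl(1,\Bigl\lfloor\frac{\sqrt{\log n}}{\log\sigma}\Bigr\rfloor\Bigr),\qquad
t=\max\Bigl(1,\Bigl\lfloor\frac{\log\log n}{4\log\sigma}\Bigr\rfloor\Bigr).
\]
Then $1\le t\le s\le\tau$, and our time budget is $\Oh(n/s)$. Kempa and Kociumaka
showed how to build each of the following in this time and in $\Oh(n\log\sigma)$
bits of working space.
\begin{enumerate}
\item Structures for $\ISA$ in $\Oh(1)$ time~\cite{KK26a}, for $\SA$ in
$\Oh(\log n)$ time~\cite{KK23}, and for $\lcp$ in $\Oh(1)$ time~\cite{KK19}.

\item A \emph{synchronizing set} $S\subseteq[0,n-2\tau]$ of size
$\Oh(n/\tau)$~\cite{KK19}. Whether $p\in S$ depends only on the string
$w[p..p+2\tau)$. For $p\le n-3\tau+1$, the set $S$ misses $[p,p+\tau)$ iff
$w[p..p+3\tau-1)$ has a period at most $\tau/3$.
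\end{enumerate}

Binary search on the ranks now finds $I(w[i..j))$ in $\Oh(\log^2n)$ time. So the
structure of Lemma~\ref{lem:long} is built in $\Oh(n/\log^2n)$ time and words,
and only the short queries remain. For them we extend sorted lists of
synchronized suffixes to the left by packed splitting, as
in~\cite{KK19,KK23}, which in turn build on~\cite{BGKS,MNV}. We carry truncated
$\lcp$ values through the splits and keep the lists after every $t$ letters.

\subsection{Storing the lists}

We keep the packed text, and we keep $S$ as a bit vector with rank and select.
Call a fragment $w[i..j)$ \emph{plain} if $S$ misses $[i,j-2\tau]$. In a plain
fragment every window of length $3\tau-1$ has a period at most $\tau/3$. By the
periodicity lemma, consecutive windows have the same shortest period. So a plain
fragment is determined by its \emph{key}, which consists of its length and its
first $3\tau$ letters, or all its letters if there are fewer. Plain fragments of
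length at most $2\Lambda$ have $\Oh(\Lambda\sigma^{3\tau})$ keys. We tabulate
their intervals, computing each by binary search in $\SA$ in polylogarithmic
time. This settles the plain short queries.

If $i$ has a successor $p\ge i$ in $S$, let $\delta(i)=p-i$ and
$D(i)=w[i..p+2\tau)$. We call $i$ a \emph{base position}, and $D(i)$ a \emph{base
string}, if $\delta(i)<\Lambda$ and $s$ divides $\delta(i)$. There are at most
$|S|+n/s=\Oh(n/s)$ base positions. Since membership in $S$ depends on $2\tau$
letters, every occurrence $i'$ of a base string $D$ is a base position with
$D(i')=D$. Without its last letter, $D(i)$ is plain. Hence a base string is
identified by a key and one more letter.

For a base string $D$ and a string $P$ with $|P|<s$ that avoids the letter $0$,
the \emph{list} of $(P,D)$ has one entry for each occurrence of $PD$, in order of
rank. An entry has two fields.
\begin{itemize}
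\item Its \emph{depth} is $0$ if it is first in the list. Otherwise take the
suffixes starting at $D$ in this occurrence and in the previous one. The depth is
the length of their longest common prefix, truncated at $\Lambda$.
\item Its \emph{context} consists of the $t-1$ letters preceding $PD$, padded
with zeros at the beginning of the text.
\end{itemize}
We store the lists for which $t$ divides $|P|$, concatenated and followed by a
dummy entry of depth $0$. A base position contributes at most $\lceil s/t\rceil$
entries. So there are $N=\Oh(n/t)$ entries of $\Oh(\log\log n)$ bits each, which
is $\Oh(n\log\sigma)$ bits in total. There are
$\Oh(\Lambda\sigma^{3\tau+1+s})=\Oh(\Lambda n^{1/4})$ possible identifiers of
pairs $(P,D)$. For each we tabulate the start of its list and the value
$\lb(PD)$, which is again found by binary search.

\begin{lemma}\label{lem:lists}
The stored lists can be built in $\Oh(n/s)$ time and $\Oh(n\log\sigma)$ bits of
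working space.
\end{lemma}

\begin{proof}
Process the base positions in batches, one for each value
$\delta=0,s,2s,\ldots$ below $\Lambda$. A batch consists of the positions
$p-\delta\ge0$ for which $p\in S$ and $S$ misses $[p-\delta,p)$. It has at most
$|S|=\Oh(n/\log_\sigma n)$ elements and is obtained by filtering the previous
batch. Radix sort it by $\ISA$. The occurrences of each base string $D$ are then
contiguous, and $\lcp$ queries give their depths. For each occurrence write a
record with its depth and the $s+t-2$ preceding letters. It has
$\Oh(\sqrt{\log n})$ bits. Over all batches this takes
$\Oh(n/s+\Lambda\sqrt n)$ time.

The lists of $(cP,D)$, for all letters $c$, are obtained from that of $(P,D)$ by
$\log\sigma$ rounds of stable splitting on the bits of the preceding letter. In
one split, the new depth of an entry is the minimum of the old depths after its
new predecessor, up to and including its own. For the first entry of an output we
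take the minimum from the start of the input, which is $0$. Thus a split is a
scan whose state consists of two running minima.

Group the records into chunks of $\Theta(\sqrt{\log n})$ records that occupy at
most $\frac12\log n$ bits. A table indexed by the chunk, the state and the bit
being tested returns the two packed outputs and the new state. Splitting $m$
records therefore takes $\Oh(1+m/\sqrt{\log n})$ time. Each of the $\Oh(n/s)$
records takes part in at most $(s-1)\log\sigma\le\sqrt{\log n}$ splits, and there
are $\Oh(\Lambda n^{1/4})$ splits altogether. The total time is $\Oh(n/s)$.

Whenever $t$ divides $|P|$, we shorten the records to their final form and append
them to the output, again by chunks. This adds
$\Oh(N/\sqrt{\log n}+\Lambda n^{1/4})=\Oh(n/s)$ time. Apart from the output and
the tables, only the current round of the current batch is kept in memory.\qed
\end{proof}

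\subsection{Answering short queries}

\begin{lemma}\label{lem:search}
With $\Oh(N\log\log n+n)$ more bits and $\Oh(n/s)$ preprocessing time, the
concatenated lists support the following in $\Oh(1)$ time.
\begin{enumerate}[label=(\alph*)]
\item Given an entry and $1\le d\le\Lambda$, find the nearest entry of depth less
than $d$ on either side.
\item Given a string shorter than $t$, count the entries in a range whose
contexts end with it.
\end{enumerate}
\end{lemma}

\begin{proof}
Use blocks of $B=\floor{\sqrt{\log n}}$ entries and superblocks of $B^\gamma$
entries, where $\gamma$ is a constant with $B^\gamma\ge\Lambda\log^2n$. A block
occupies $o(\log n)$ bits, so it can be searched by table lookup.

(a) Over each superblock build a $B$-ary tree of height $\gamma$. A node stores
the minimum depths below its children, packed into $o(\log n)$ bits. A search
inside a superblock goes up and down this tree with $\Oh(\gamma)$ lookups. For
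each superblock and each $d$, also store the nearest entry of depth less than $d$
to its left and to its right. Each such answer is found in the neighbouring
superblock or copied from it. The preprocessing takes $\Oh(N/B+\Lambda)$ time.

(b) There are at most $2\log^{1/4}n$ strings shorter than $t$. For each of them
store its count before every superblock, and its count before every block
relative to the superblock. The relative counts of one block occupy
$\Oh(\log^{1/4}n\log\log n)=\Oh(B)$ bits. They are computed from those of the
previous block by one lookup and one packed addition. A query adds two stored
counts and a count inside a block, at each end of the range.

Finally, $N/B=\Oh(n/s)$ because $s\le\sqrt{\log n}$.\qed
\end{proof}

Let $X=w[i..j)$ be a short query that is not plain. Then $D(i)$ is a prefix of
$X$ and $\delta(i)<\Lambda$. Put $\delta_2=(\delta(i)\bmod s)\bmod t$ and
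$\delta_1=(\delta(i)\bmod s)-\delta_2$. We can write
\[
X=P_2P_1DZ,\qquad |P_2|=\delta_2<t,\qquad |P_1|=\delta_1,
\]
where $D=D(i+\delta_1+\delta_2)$ is a base string. Since $t$ divides
$\delta_1<s$, the list of $(P_1,D)$ is stored. Let $q=i+\delta_2$ and
$Y=w[q..j)=P_1DZ$. The occurrence at $q$ has index $\ISA[q]-\lb(P_1D)$ in this
list.

The occurrences of $Y$ form a range around it. This range starts at the last
entry up to and including it whose depth is less than $|DZ|$, and it stops just
before the next such entry. Lemma~\ref{lem:search}(a) finds both ends.
Lemma~\ref{lem:search}(b), applied to $P_2$, then gives $c_1$ and $c_2$
in~\eqref{eq:shift}; the padding is harmless because $P_2$ avoids the letter $0$.
Every operation takes constant time, which completes the proof of
Theorem~\ref{thm:compact}.

\begin{thebibliography}{99}

\bibitem{ALLS} Amir, A., Landau, G.M., Lewenstein, M., Sokol, D.: Dynamic text
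and static pattern matching. ACM Trans. Algorithms 3(2) (2007)

\bibitem{BGKS} Babenko, M., Gawrychowski, P., Kociumaka, T., Starikovskaya, T.:
Wavelet trees meet suffix trees. In: SODA (2015)

\bibitem{BKPR} Belazzougui, D., Kosolobov, D., Puglisi, S.J., Raman, R.: Weighted
ancestors in suffix trees revisited. In: CPM (2021), arXiv:2103.00462

\bibitem{FM} Farach, M., Muthukrishnan, S.: Perfect hashing for strings:
formalization and algorithms. In: CPM (1996)

\bibitem{GLN} Gawrychowski, P., Lewenstein, M., Nicholson, P.K.: Weighted
ancestors in suffix trees. In: ESA (2014), arXiv:1406.7716

\bibitem{KMP} K\"arkk\"ainen, J., Manzini, G., Puglisi, S.J.: Permuted
longest-common-prefix array. In: CPM (2009)

\bibitem{KK19} Kempa, D., Kociumaka, T.: String synchronizing sets:
sublinear-time BWT construction and optimal LCE data structure. In: STOC (2019)

\bibitem{KK23} Kempa, D., Kociumaka, T.: Breaking the $\Oh(n)$-barrier in the
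construction of compressed suffix arrays and suffix trees. In: SODA (2023),
arXiv:2106.12725

\bibitem{KK25} Kempa, D., Kociumaka, T.: On the hardness hierarchy for the
$\Oh(n\sqrt{\log n})$ complexity in the word RAM. arXiv:2503.21049 (2025)

\bibitem{KK26a} Kempa, D., Kociumaka, T.: Constant-time inverse suffix array
queries in compact space and sublinear-time construction of suffix array indexes.
arXiv:2608.19123 (2026)

\bibitem{KK26b} Kempa, D., Kociumaka, T.: Cell-probe lower bounds and
complexity-preserving reductions for suffix array queries. arXiv:2608.19172
(2026)

\bibitem{MNV} Munro, J.I., Nekrich, Y., Vitter, J.S.: Fast construction of
wavelet trees. Theor. Comput. Sci. 638 (2016)

\bibitem{NS} Navarro, G., Sadakane, K.: Fully functional static and dynamic
succinct trees. ACM Trans. Algorithms 10(3) (2014)

\bibitem{PT06} P\u{a}tra\c{s}cu, M., Thorup, M.: Time-space trade-offs for
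predecessor search. In: STOC (2006)

\bibitem{PT14} P\u{a}tra\c{s}cu, M., Thorup, M.: Dynamic integer sets with
optimal rank, select, and predecessor search. In: FOCS (2014)

\bibitem{Sad} Sadakane, K.: Compressed suffix trees with full functionality.
Theory Comput. Syst. 41(4) (2007)

\bibitem{Tha} Thankachan, S.V.: Compressed inverse suffix arrays.
arXiv:2607.17287 (2026)

\end{thebibliography}

\appendix
\section{Lower bounds}\label{sec:lb}

The queries $(i,i+1)$ and $(i',i'+1)$ have the same answer iff $w[i]=w[i']$. Both
space lower bounds follow from this, whatever the query time.

For Theorem~\ref{thm:extra}, consider the $2^{n-2}$ texts that end with the
letters $1,0$ and satisfy $w[i]-w[i+1]\in\{0,1\}$ for all $i$. Each of them has
$\ISA[i]=n-1-i$, yet the answers to the queries distinguish them all. So over
general alphabets a structure that consults only $\ISA$ needs $n-\Oh(1)$ bits.

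For Theorem~\ref{thm:compact}, let $\sigma\ge3$, counting the terminator, and put
$\sigma'=\min(\sigma,\floor{n/2})$. Consider the texts that begin with
$1,2,\ldots,\sigma'-1$, continue with arbitrary letters from $[1,\sigma')$, and
end with $0$. The answers distinguish all $(\sigma'-1)^{n-\sigma'}$ of them, so
$\Omega(n\log\sigma)$ bits are necessary.

Our bound on the construction time is optimal only in a conditional sense. In
\emph{Dictionary Matching} we are given a binary text of length $\Oh(n)$ and
$\Oh(n/\log n)$ patterns of $\Oh(\log n)$ bits each, and must decide whether any
pattern occurs. The fastest known algorithm takes $\Oh(n/\sqrt{\log n})$ time.
Kempa and Kociumaka~\cite{KK25,KK26a} reduce this problem, in $\Oh(n/\log n)$
time, to $\Oh(n/\log n)$ queries to the inverse suffix array of a binary text of
length $\Oh(n)$. The query $(i,n)$ returns $\ISA[i]$. Hence, for constant
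alphabets, constant time substring retrieval after $o(n/\sqrt{\log n})$
preprocessing would give a faster algorithm for Dictionary Matching.

\end{document}
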